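\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\RT}{RT}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{All critical exponents of binary words\\ with few distinct palindromes}
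\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p$, we determine all pairs formed by the critical exponent and the asymptotic critical exponent of an infinite binary word with at most $p$ distinct palindromes. The least critical exponent was found by Dvo\v{r}\'akov\'a, Ochem, and Opo\v{c}ensk\'a [EJC 2024]. For 18 palindromes, the answer involves the divisors of two linear recurrence sequences. One of our tools works over any alphabet. It shows that every real number above the repetition threshold for $k$ letters is the critical exponent of a word over $k$ letters, which answers a question of Krieger and Shallit.
\end{abstract}

\section{Introduction}\label{sec:intro}

We ask which critical exponents an infinite binary word can have when its number of palindromes is prescribed. Palindromes are always counted without multiplicity, and the empty word is one of them. Fici and Zamboni~\cite{FZ} prove that aperiodicity requires 11 palindromes. For every $p\ge11$, Dvo\v{r}\'akov\'a, Ochem, and Opo\v{c}ensk\'a~\cite{DOO} find the least critical exponent $\beta_p$ of an infinite binary word with at most $p$ palindromes. Dvo\v{r}\'akov\'a, Mol, and Ochem~\cite{DMO} do the same for ternary words.

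We go from the least value to the set of all values, and we prescribe the asymptotic critical exponent at the same time. Theorem~\ref{thm:main} decides, for every triple $(p,\alpha,\gamma)$, whether some infinite binary word with at most $p$ palindromes has critical exponent $\alpha$ and asymptotic critical exponent $\gamma$. Three conditions are clearly necessary: $\alpha\ge\beta_p$, $1\le\gamma\le\alpha$, and $\alpha$ is rational unless $\gamma=\alpha$. They are sufficient except in three \emph{windows}, which correspond to the polynomial cases of~\cite{DOO}. Table~\ref{tab} gives the exact additional conditions there. In the table,
$$\gamma_0=1+\frac{\lambda^2}{\lambda^2-1}=2.4808\ldots,$$
where $\lambda=1.7548\ldots$ is the real root of $X^3-2X^2+X-1$. The sequences $(e_n)=(11,21,36,62,\ldots)$ and $(f_n)=(10,15,26,47,\ldots)$ start at $n=0$ and satisfy
\begin{equation}\label{eq:rec}
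x_{n+3}=2x_{n+2}-x_{n+1}+x_n.
\end{equation}

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $\beta_p$ & window & bound on $\gamma$ & if $\gamma<\alpha$, then $m$ divides\\
\hline
11 & $\tfrac{10}3$ & & & \\ \hline
12 & $\tfrac{23}7$ & & & \\ \hline
13, 14 & $3$ & & & \\ \hline
15, 16, 17 & $\tfrac83$ & & & \\ \hline
18 & $\tfrac{28}{11}$ & $\tfrac{28}{11}\le\alpha<\tfrac{13}5$ & $\gamma\ge\gamma_0$ & some $e_n$ or some $f_n$\\ \hline
19 & $\tfrac{28}{11}$ & & & \\ \hline
20 & $\tfrac52$ & $\tfrac52\le\alpha<\tfrac{28}{11}$ & $\gamma\ge\gamma_0$ & (no condition)\\ \hline
$21,\ldots,24$ & $\tfrac52$ & & & \\ \hline
$25,26,\ldots$ & $\tfrac73$ & & & \\ \hline
$\infty$ & $2$ & $2\le\alpha<\tfrac73$ & $\gamma\ge2$ & some $3\cdot2^n$\\ \hline
\end{tabular}
\caption{The thresholds $\beta_p$ of~\cite{DOO} and the additional conditions in the three windows. Here $m$ is the denominator of $\alpha$ in lowest terms.}\label{tab}
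\end{table}

For instance, there is a binary word with 18 palindromes and critical exponent $\tfrac{305}{119}$, but no such word has a factor of exponent $\tfrac{305}{119}$ (Example~\ref{ex:119}). We also show that the critical exponents of binary words with \emph{exactly} $p$ palindromes fill the interval $[\beta_p,\infty]$ (Theorem~\ref{thm:exact}).

The set of critical exponents has been studied before without reference to palindromes. Krieger and Shallit~\cite{KrS} prove that every real $\alpha>1$ is a critical exponent over some alphabet. They ask whether $k$ letters suffice as soon as $\alpha$ exceeds the repetition threshold $\RT(k)$; see also the end of~\cite{CR}. Currie and Rampersad~\cite{CR} prove this for $k=2$ and Vaslet~\cite{Vaslet} for $k=3$. We know of no earlier solution for $k\ge4$. Theorem~\ref{thm:interval} gives a positive answer for every $k$, even if finitely many factors are forbidden and the number of palindromes is bounded. The idea of nesting longer and longer truncated powers comes from~\cite{CRS,CR}, where it relies on the Thue--Morse morphism. Our version needs only uniform recurrence.

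We use results of~\cite{DOO}, some of which are computer-assisted. They are listed in Theorem~\ref{thm:DOO}. No further computer search is needed.

\section{Preliminaries}\label{sec:pre}

Alphabets are finite, and infinite words are right-infinite unless stated otherwise. An integer $q\ge1$ is a \emph{period} of a word $v$ if any two letters of $v$ at distance $q$ are equal. The least period of a non-empty finite word $v$ is $\per(v)$ and its \emph{exponent} is $\exp(v)=|v|/\per(v)$. If $v'$ is a non-empty factor of $v$, then $\per(v')\le\per(v)$, so
\begin{equation}\label{eq:exp}
\exp(v)\le\frac{|v|}{|v'|}\exp(v').
\end{equation}
A word is \emph{$\beta$-free} (resp.\ \emph{$\beta^+$-free}) if all its non-empty factors have exponent less than $\beta$ (resp.\ at most $\beta$). For an infinite word $\bx$, let $E_n(\bx)$ be the supremum of the exponents of its factors of length at least $n$. The \emph{critical exponent} and the \emph{asymptotic critical exponent} of $\bx$ are
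$$E(\bx)=E_1(\bx)\qquad\text{and}\qquad E^*(\bx)=\lim_{n\to\infty}E_n(\bx).$$
This agrees with the definitions in~\cite{DOO}. If one of the two is infinite, then so is the other. The \emph{repetition threshold} $\RT(k)$ is the infimum of $E$ over the infinite words on $k$ letters.

An infinite word is \emph{recurrent} if each of its factors occurs infinitely often, and \emph{uniformly recurrent} if each occurs with bounded gaps. Every infinite word contains all the factors of some uniformly recurrent word. A \emph{variant} of $\by$ is a word $s\by'$, where $s$ is finite and $\by'$ is a suffix of $\by$. Two infinite words are \emph{$N$-equivalent} if they have the same factors of length at most $N$.

\begin{observation}\label{obs}{\ }
\begin{enumerate}[label=(\alph*)]
\item If $E(\bx)>E^*(\bx)$, then $\bx$ has a factor of exponent $E(\bx)$.
\item If $\bx$ is a variant of $\by$, then $E^*(\bx)=E^*(\by)$.
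\item If the palindromes of $\by$ have length at most $N-2$, then every word that is $N$-equivalent to $\by$ has the same palindromes as $\by$.
\end{enumerate}
\end{observation}
Indeed, in (a) only finitely many factors matter for the supremum, (b) follows from~\eqref{eq:exp}, and in (c) a longer palindrome would have a central palindrome of length $N-1$ or $N$.

A word is \emph{primitive} if it is not an integer power of a shorter word. The words $uv$ and $vu$ are \emph{conjugate}. We write $u^\omega$, ${}^\omega u$, and ${}^\omega u^\omega$ for the right-, left-, and bi-infinite repetition of $u$. A factor of $u^\omega$ of length $|u|+k$ contains all the factors of $u^\omega$ of length $k+1$. By the Fine--Wilf theorem, a word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$.

A uniform morphism $h$ is \emph{synchronizing} if it is injective on letters and, for all letters $a,b,c$, the word $h(c)$ can occur in $h(ab)$ only as a prefix or a suffix. The Thue--Morse word $\bt=\w{01101001}\cdots$ is fixed by $\tau\colon\w0\mapsto\w{01}$, $\w1\mapsto\w{10}$. It is uniformly recurrent, it avoids $\w{00100}$ and $\w{11011}$, it contains infinitely many palindromes, and $E(\bt)=E^*(\bt)=2$. Following~\cite{CORS,DOO}, we set $\bp=\varphi^\omega(\w0)$, where
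$$\begin{array}{llll}
\varphi\colon&\w0\mapsto\w{01},&\w1\mapsto\w{21},&\w2\mapsto\w0,\\
\mu\colon&\w0\mapsto\w{011001},&\w1\mapsto\w{1001},&\w2\mapsto\w0,\\
\nu\colon&\w0\mapsto\w{011},&\w1\mapsto\w0,&\w2\mapsto\w{01}.
\end{array}$$
We also need the sets
\begin{align*}
F&=\{\w{00},\w{11},\w{22},\w{20},\w{212},\w{0101},\w{02102},\w{121012},\w{01021010},\w{21021012102}\},\\
F_\mu&=\{\w{1101},\w{00100},\w{10101},\w{010011},\w{1011001011},\\
&\qquad\w{110010110011},\w{1011001010010110010}\},\\
F_\nu&=\{\w{0101},\w{1011},\w{010010},\w{1100110100110011}\},\\
G&=\{(11,\tfrac{10}3),(12,\tfrac{23}7),(13,3),(15,\tfrac83),(18,\tfrac{13}5),(19,\tfrac{28}{11}),(21,\tfrac52),(25,\tfrac73)\}.
\end{align*}
For $\psi\in\{\mu,\nu\}$, let
$$Q_\psi=\bigl\{\,|\psi(\varphi^n(a))| : n\ge0,\ a\in\{\w1,\w2\}\,\bigr\}.$$
For fixed $a$, these lengths satisfy~\eqref{eq:rec}, by the Cayley--Hamilton theorem for the matrix of $\varphi$. Since $\varphi^2(\w1)=\w{021}$ and $\varphi^2(\w2)=\w{01}$, we have $e_n=|\mu(\varphi^{n+2}(\w1))|$ and $f_n=|\mu(\varphi^{n+2}(\w2))|$. Below, \emph{up to symmetry} means up to reversal and exchange of the two letters.

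\begin{theorem}[\cite{DOO}]\label{thm:DOO} Let $\psi\in\{\mu,\nu\}$.
\begin{enumerate}[label=(\alph*)]
\item An infinite binary word with at most $p$ palindromes has critical exponent at least $\beta_p$ if $p\ge11$, and infinite critical exponent if $p\le10$.
\item For $(p,\beta)\in G$, a synchronizing uniform morphism $h_p$ maps all binary $\tfrac73^+$-free words (all ternary squarefree words if $p=25$) to binary $\beta^+$-free words with at most $p$ palindromes.
\item The words $\mu(\bp)$ and $\nu(\bp)$ have 18 and 20 palindromes and critical exponents $\tfrac{28}{11}$ and $\tfrac52$, respectively. The word $\psi(\bp)$ is uniformly recurrent, it avoids $F_\psi$, and $E^*(\psi(\bp))=\gamma_0$.
\item A recurrent binary word that is $\tfrac{13}5$-free with at most 18 palindromes (resp.\ $\tfrac{28}{11}$-free with at most 20 palindromes) has, up to symmetry, the same factors as $\mu(\bp)$ (resp.\ $\nu(\bp)$).
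\item If each factor of length 60 of a bi-infinite binary word is $\tfrac{13}5$-free and has at most 18 palindromes, then the word avoids $F_\mu$ up to symmetry.
\item A bi-infinite binary word that avoids $F_\psi$ and the cubes of period at most 26 is of the form $\psi(\bv)$, where $\bv$ avoids $F$. The cutting points of this factorization are given by a local rule.
\item As $q\to\infty$ in $Q_\psi$, the word $\psi(\bp)$ has a factor with period $q$ and length $(\gamma_0+o(1))q$.
\end{enumerate}
\end{theorem}

Items (a)--(d) come from Theorems 1, 3, and 7 of~\cite{DOO}, their proofs, and Section~4 there. The last three items are not displayed as statements in~\cite{DOO}, so we say where they are proved. Item (e) is the computation of the Rauzy graph $R_{18}^{20}$ in the proof of Theorem 7(a); the arcs of this graph are the central factors of the $\tfrac{13}5$-free words of length 60 with at most 18 palindromes. Item (f) is what the proofs of Lemmas 5 and 6 establish. The largest cube used in them is $(\mu(\w{102101})\w0)^3$, of period 26. For $\nu$, one cuts in front of each $\w0$. For $\mu$, one cuts in the middle of each $\w{0101}$, and the pieces are $\mu(\w{01})$, $\mu(\w{21})$, and $\mu(\w0)$. The factors in (g) are the words $rv$, where $v$ is one of the bispecial factors listed in Sections 4.2 and 4.3 and $r$ is its shortest return word. There $|r|$ takes every large value in $Q_\psi$, and $|v|/|r|$ tends to $\sum_{i\ge0}\lambda^{-2i}=\gamma_0-1$.

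\section{Palindromes and the two critical exponents}\label{sec:main}
\subsection{General results}

\begin{theorem}\label{thm:main}
Let $p\in\{11,12,\ldots\}\cup\{\infty\}$ and let $1\le\gamma\le\alpha$ be real numbers. There is an infinite binary word $\bw$ with at most $p$ palindromes, $E(\bw)=\alpha$, and $E^*(\bw)=\gamma$ if and only if the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item $\alpha\ge\beta_p$.
\item If $\gamma<\alpha$, then $\alpha$ is rational. Let $m$ be its denominator in this case.
\item If $p=18$ and $\alpha<\tfrac{13}5$, then $\gamma\ge\gamma_0$. If moreover $\gamma<\alpha$, then $m$ divides some $e_n$ or some $f_n$.
\item If $p=20$ and $\alpha<\tfrac{28}{11}$, then $\gamma\ge\gamma_0$.
\item If $p=\infty$ and $\alpha<\tfrac73$, then $\gamma\ge2$. If moreover $\gamma<\alpha$, then $m$ divides $3\cdot2^n$ for some $n$.
\end{enumerate}
\end{theorem}

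\begin{proof}
Condition (a) is necessary by Theorem~\ref{thm:DOO}(a), and (b) by Observation~\ref{obs}(a). The necessity of (c)--(e) is Proposition~\ref{prop:nec}.

Assume that the conditions hold. In the three windows, let $\by$ be $\mu(\bp)$, $\nu(\bp)$, and $\bt$, respectively. Outside the windows, there is $(p',\beta)\in G$ with $p'\le p$ and $\beta\le\alpha$, and we let $\by$ be the word $\by_{p'}$ of Proposition~\ref{prop:one}. In every case $\by$ is uniformly recurrent, it has at most $p$ palindromes, $E(\by)\le\alpha$, and $E^*(\by)\le\gamma$.

If $\gamma=\alpha$, set $\bx=\by$. If $\gamma<\alpha$, then Proposition~\ref{prop:exp}, \ref{prop:TM}, or~\ref{prop:poly} gives a variant $\bx$ of $\by$ with at most $p$ palindromes and $E(\bx)=\alpha$. Now apply Theorem~\ref{thm:raise} to $\bx$ and $\gamma$, with $N$ large enough for Observation~\ref{obs}(c) when $p$ is finite.
\end{proof}

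\begin{theorem}\label{thm:exact}
Let $p\ge11$ be an integer, and consider the infinite binary words with exactly $p$ palindromes.
\begin{enumerate}[label=(\alph*)]
\item Their critical exponents form the interval $[\beta_p,\infty]$.
\item Let $\beta\ge\beta_p$ be real. The asymptotic critical exponents of those that are $\beta^+$-free form the interval $[\gamma_0,\beta]$ if $p=18$ and $\beta<\tfrac{13}5$, or if $p=20$ and $\beta<\tfrac{28}{11}$. They form the interval $[1,\beta]$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:interval}
Fix an alphabet, a finite set $S$ of words, and $p\in\mathbb N\cup\{\infty\}$. Let $X$ be the set of infinite words that avoid $S$ and have at most $p$ palindromes. If $X\ne\emptyset$, then the critical exponents of the words in $X$ form an interval $[\beta,\infty]$. In particular, for all $k\ge2$ and $\alpha\ge\RT(k)$, some infinite word over $k$ letters has critical exponent $\alpha$.
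\end{theorem}

These two theorems are proved in Sections~\ref{sec:exact} and~\ref{sec:raise}, respectively. For ternary words and $S=\emptyset$, the left endpoints are given by~\cite{DMO}. They are $\tfrac{10}3$ for $p=5$, $2$ for $6\le p\le15$, $\tfrac{41}{22}$ for $p\in\{16,17\}$, and $\tfrac74$ for $p\ge18$.

\subsection{Raising the exponents}\label{sec:raise}

In this subsection the alphabet is arbitrary. We extend a word periodically to the left, one letter at a time. If no short factor is created, then the exponents can only grow in small steps.

\begin{lemma}\label{lem:step}
Let $\by$ be uniformly recurrent, let $L\ge1$, and let $E_L(\by)\le a<b$. There is a finite word $t$ such that $\bz=t\by$ is $L$-equivalent to $\by$, has the same prefix of length $L$ as $\by$, and satisfies $a<E_L(\bz)<b$.
\end{lemma}

\begin{proof}
Let $v$ be the prefix of $\by$ of length $L$. Choose $K\ge L$ such that every factor of $\by$ of length $K$ contains $v$, and then $M\ge K$ such that $a(1+1/M)^K<b$. By recurrence, $\by=u\by'$, where $|u|\ge M$ and $\by'$ has the same prefix of length $M$ as $\by$. In the bi-infinite word ${}^\omega u\,\by$, every copy of $u$ is followed by this prefix. So all factors of ${}^\omega u\,\by$ of length at most $M$ are factors of $\by$.

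For $j\ge0$, let $\bz_j$ be the suffix of ${}^\omega u\,\by$ that starts $j$ letters before $\by$. A factor of $\bz_{j+1}$ that does not occur in $\bz_j$ is a prefix of length greater than $M$. Deleting its first letter gives a factor of $\bz_j$ of length at least $M\ge L$. By~\eqref{eq:exp},
$$E_L(\bz_{j+1})\le(1+1/M)\,E_L(\bz_j).$$
Moreover $E_L(\bz_0)\le a$ and $E_L(\bz_j)\to\infty$.

Let $J$ be the set of all $j$ such that $\bz_j$ starts with $v$. Then $0\in J$. For every $j$, the first $K$ letters of $\bz_{j+K}$ contain $v$, so $J$ meets the interval $(j,j+K]$. Hence the least $j\in J$ with $E_L(\bz_j)>a$ satisfies $E_L(\bz_j)\le a(1+1/M)^K<b$. We take $\bz=\bz_j$.
\end{proof}

\begin{theorem}\label{thm:raise}
Let $\bx$ be a variant of a uniformly recurrent word, let $\gamma\ge E^*(\bx)$ be real, and let $N\ge1$. There is an infinite word $\bw$, $N$-equivalent to $\bx$, such that
$$E^*(\bw)=\gamma\qquad\text{and}\qquad E(\bw)=\max\{E(\bx),\gamma\}.$$
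\end{theorem}

\begin{proof}
Write $\bx=s_0\by$ with $\by$ uniformly recurrent. Then $E^*(\by)=E^*(\bx)$. If $\gamma=E^*(\bx)$, take $\bw=\bx$. Otherwise, fix numbers $E^*(\by)<a_n<b_n<\gamma$ with $a_n\to\gamma$. We construct words $\bx_n=s_n\by$, starting from $\bx_0=\bx$, together with increasing integers $L_n\ge N$ and factors $v_n$ of $\bx_n$, for $n\ge1$.

Given $\bx_{n-1}$, choose $L_n$ so large that
$$E_{L_n}(\by)\le a_n,\qquad b_n\left(1+\frac{|s_{n-1}|}{L_n}\right)\le\gamma,$$
and the prefix $\pi_n$ of $\bx_{n-1}$ of length $|s_{n-1}|+L_n$ has the following property.
\begin{itemize}
\item For $n=1$, it contains all factors of $\bx$ of length at most $N$. If $E(\bx)>\gamma$, it also contains a factor of exponent $E(\bx)$, which exists by Observation~\ref{obs}(a).
\item For $n\ge2$, it contains $v_{n-1}$.
\end{itemize}
Let $\bz=t\by$ be given by Lemma~\ref{lem:step} for $L_n,a_n,b_n$. Set $s_n=s_{n-1}t$, so that $\bx_n=s_{n-1}\bz$. Let $v_n$ be a factor of $\bz$ with $|v_n|\ge L_n$ and $\exp(v_n)>a_n$. The word $\bx_n$ starts with $\pi_n$. So $\pi_n$ is a proper prefix of $\pi_{n+1}$, and the words $\pi_n$ converge to an infinite word $\bw$.

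We claim that a factor $v$ of $\bx_n$ that does not occur in $\bx_{n-1}$ satisfies $|v|>L_n$ and $\exp(v)<\gamma$. If $v$ occurs in $\bz$, then $|v|>L_n$ because $v$ does not occur in $\by$, and thus $\exp(v)<b_n$. Otherwise $v$ starts in $s_{n-1}$ and ends after $\pi_n$. Then $v=sv'$, where $|s|\le|s_{n-1}|$ and $v'$ is a prefix of $\bz$ longer than $L_n$. By~\eqref{eq:exp}, $\exp(v)<b_n(1+|s_{n-1}|/L_n)\le\gamma$. This proves the claim.

Hence every factor of $\bw$ either occurs in $\bx$, or has length greater than $N$ and exponent less than $\gamma$. This gives $E^*(\bw)\le\gamma$ and $E(\bw)\le\max\{E(\bx),\gamma\}$. Since $\bw$ contains $\pi_1$ and all the $v_n$, both bounds are equalities and $\bw$ is $N$-equivalent to $\bx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
The set $X$ is compact and $E$ is lower semicontinuous, so $E$ has a minimum $\beta$ on $X$. Passing to a uniformly recurrent word whose factors occur in a minimizer, we get a uniformly recurrent $\by\in X$ with $E(\by)=\beta$. For large $N$, every word $N$-equivalent to $\by$ lies in $X$. For real $\alpha\ge\beta$, Theorem~\ref{thm:raise} with $\bx=\by$ and $\gamma=\alpha$ gives a word of $X$ with critical exponent $\alpha$. The value $\infty$ is attained by $u^\omega$, with $u$ as in the proof of Lemma~\ref{lem:step} and $M$ large. For the last statement, take $S=\emptyset$ and $p=\infty$.
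\end{proof}

To obtain $E>E^*$, we must reach a given rational exponent exactly. We use the same periodic extension, and now we control which repetition has the largest exponent.

\begin{lemma}\label{lem:ext}
Let $\by$ be an infinite word with $E(\by)\le\alpha<\infty$. Let $u$ be a primitive prefix of $\by$, let $q=|u|$, and let $q+k$ be the length of the longest common prefix of $\by$ and $u^\omega$. Suppose that $\alpha q$ is an integer. Let $s$ be the suffix of ${}^\omega u$ of length $\alpha q-q-k$, let $\bx=s\by$, and let $P$ be the prefix of $\bx$ of length $\alpha q$.

Then $\bx$ is $k$-equivalent to $\by$ and $E(\bx)\ge\alpha$. If $R$ is an occurrence in $\bx$ of a factor with exponent greater than $\alpha$ and least period $q'$, then $R$ starts in $s$, $|R|>k$, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $R$ lies in $P$ and $(\alpha-1)q'<q$.
\item $R=R_1R_2$, where $R_1$ is a suffix of $s$ with $|R_1|+k<q'$, and $R_2$ is a prefix of $\by$ longer than $q+k$.
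\end{enumerate}
\end{lemma}

\begin{proof}
We have $q+k\le\alpha q$ since $E(\by)\le\alpha$. The word $P$ is the longest prefix of $\bx$ with period $q$, so $E(\bx)\ge\alpha$. A factor of length at most $k$ that starts in $s$ is a factor of $u^\omega$, hence of $\by$. So $\bx$ is $k$-equivalent to $\by$. As $R$ is not a factor of $\by$, it starts in $s$ and $|R|>k$.

Let $R'$ be the part of $R$ that lies in $P$. Suppose that $|R'|\ge q+q'$. Then $R'$ has period $\gcd(q,q')$ and contains a conjugate of the primitive word $u$, so $q$ divides $q'$. The first $q'$ letters of $R$ have period $q$, hence $R$ has period $q$. Since $R$ and $P$ overlap in at least $q$ letters, the maximality of $P$ forces $R$ to lie in $P$. Then $|R|\le\alpha q\le\alpha q'$, a contradiction.

Thus $|R'|<q+q'$. If $R=R'$, we get $\alpha q'<q+q'$, which is (i). Otherwise $|R'|=|R_1|+q+k$, and we get (ii).
\end{proof}

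\subsection{Exponential cases}

We first show that the eight pairs of $G$ are compatible with $E^*=1$. The next lemma is close to~\cite[Theorem 9]{DOO}, but it does not need letter frequencies.

\begin{lemma}\label{lem:sync}
If $h$ is a synchronizing uniform morphism and $E^*(\bx)=1$, then $E^*(h(\bx))=1$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of the blocks $h(a)$. Consider an occurrence of a factor $v$ in $h(\bx)$ with $|v|>2\ell$, and let $q=\per(v)$. If $|v|-q<2\ell$, then $\exp(v)<|v|/(|v|-2\ell)$. Otherwise the first $|v|-q$ letters of $v$ contain a whole block, which occurs again $q$ letters later. So $\ell$ divides $q$. The whole blocks in $v$ then form the image of a factor $v'$ of $\bx$ with period $q/\ell$, and $\ell|v'|>|v|-2\ell$. Thus $\exp(v)\le\exp(v')\,|v|/(|v|-2\ell)$. Both bounds tend to 1 as $|v|\to\infty$.
\end{proof}

\begin{proposition}\label{prop:one}
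For every $(p,\beta)\in G$, there is a uniformly recurrent $\beta^+$-free binary word $\by_p$ with at most $p$ palindromes and $E^*(\by_p)=1$.
\end{proposition}

\begin{proof}
There is an infinite binary word with $E^*=1$, see Beck~\cite{Beck} and Cassaigne~\cite{Cas}. Pair it letter by letter with an infinite ternary squarefree word. A period of a factor is a period of both coordinates, so we get a squarefree word over six letters with $E^*=1$.

Brandenburg~\cite{Bra} gives a uniform morphism $g$ from six letters to three letters that preserves squarefreeness. Such a morphism is synchronizing. Indeed, it is injective on letters since $g(ab)$ is not a square for $a\ne b$. Suppose that $g(c)=xy$, where $x$ is a non-empty suffix of $g(a)$ and $y$ is a non-empty prefix of $g(b)$. Then $g(ac)$ contains $xx$ and $g(cb)$ contains $yy$, so $a=b=c$. Then $g(a)$ occurs strictly inside $g(a)^2$, so it is not primitive, a contradiction.

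By Lemma~\ref{lem:sync}, there is a ternary squarefree word $\bv$ with $E^*(\bv)=1$, and we may take it uniformly recurrent. Set $\by_{25}=h_{25}(\bv)$ and $\by_p=h_p(\by_{25})$ for the seven other values of $p$. These words are uniformly recurrent, and we conclude by Theorem~\ref{thm:DOO}(b) and Lemma~\ref{lem:sync}.
\end{proof}

\begin{proposition}\label{prop:exp}
Let $\by$ be uniformly recurrent with $E^*(\by)=1$, and let $\alpha>2$ be rational with $\alpha\ge E(\by)$. For every $N$, some variant $\bx$ of $\by$ is $N$-equivalent to $\by$ and satisfies $E(\bx)=\alpha$.
\end{proposition}

\begin{proof}
Choose $0<\delta<1$ with $2+2\delta<\alpha$, and increase $N$ so that $E_N(\by)\le1+\delta$. The prefix of $\by$ of length $2N$ occurs infinitely often. So it has two occurrences at a distance $q\ge N$ that is a multiple of the denominator of $\alpha$. Replace $\by$ by its suffix starting at the first of them; this does not change the set of factors. The prefix $u$ of length $q$ is primitive since $\exp(u)<2$. We apply Lemma~\ref{lem:ext}, where now $k\ge2N$. It remains to exclude both cases for $R$.

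In case (i), $q>(1+\delta)q'$, so $u$ does not have period $q'$ and is not a factor of $R$. Thus $R$ is a factor of $uu$, and it is a product of at most two factors of $\by$. One of them has length at least $|R|/2>N$. Hence $|R|/2\le(1+\delta)q'$.

In case (ii), $|R_1|<q'$ and $|R_2|\le(1+\delta)q'$.

In both cases $|R|<\alpha q'$, a contradiction.
\end{proof}

\subsection{Polynomial cases}

The recurrence~\eqref{eq:rec} can be run backwards over the integers. So its integer solutions extend to all $n\in\mathbb Z$, and they are periodic modulo every $m$. In particular, if $m$ divides one term, of any index, then it divides infinitely many terms of positive index. With this convention, $Q_\mu=\{e_n,f_n:n\ge-2\}$.

\begin{proposition}\label{prop:nec}
Conditions (c), (d), and (e) of Theorem~\ref{thm:main} are necessary.
\end{proposition}

\begin{proof}
Let $\bw$ have at most $p$ palindromes, $E(\bw)=\alpha$, and $E^*(\bw)=\gamma$.

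We start with the bounds on $\gamma$. The word $\bw$ contains all the factors of some uniformly recurrent word. In the windows $p=18$ and $p=20$, Theorem~\ref{thm:DOO}(c,d) then gives $\gamma\ge\gamma_0$. By~\cite{KaS}, every finite $\tfrac73$-free binary word is of the form $x\tau(v)y$, where $|x|,|y|\le2$ and $v$ is $\tfrac73$-free. So if $\alpha<\tfrac73$, then for every $n$ the word $\bw$ contains some $\tau^n(v)$ with $|v|\ge4$. Such a word $v$ contains a square, hence $\gamma\ge2$.

Now assume $\gamma<\alpha$. Then $\bw$ has a factor $v$ of exponent $\alpha$, and $m$ divides $q=\per(v)$. If $2\le\alpha<\tfrac73$, then $v$ starts with a $\tfrac73$-free square of length $2q$. By~\cite[Theorem 2]{CRsq}, such a square is conjugate to the image of $\w{00}$, $\w{11}$, $\w{010010}$, or $\w{101101}$ by a power of $\tau$. This proves (e).

Finally, let $p=18$ and $\tfrac{28}{11}\le\alpha<\tfrac{13}5$. Let $u$ be the prefix of $v$ of length $q$, which is primitive. Suppose that $q\ge38$. Then $|v|-q\ge\tfrac{17}{11}q>58$, so $v$ contains all factors of $u^\omega$ of length 60. By Theorem~\ref{thm:DOO}(e), we may assume that $u^\omega$ avoids $F_\mu$. The factors of $u^\omega$ of length at most $\tfrac32q$ also occur in $v$, so they are cubefree. By Proposition~\ref{prop:cycles} below, $q\in Q_\mu$, as required.

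If $q\le37$, then $m\le37$. Every positive integer up to 37 divides one of
\begin{gather*}
e_{-16}=92,\quad e_{-10}=-19,\quad e_1=21,\quad e_2=36,\quad e_5=192,\quad e_9=1820,\\
f_{-14}=66,\quad f_{-13}=31,\quad f_{-12}=-30,\quad f_5=145,\quad f_{12}=7425,\\
f_{14}=37\cdot618,\quad f_{28}=34\cdot1766717.
\end{gather*}
This proves (c).
\end{proof}

\begin{example}\label{ex:119}
The divisibility condition in (c) is a real restriction. Modulo 7, the terms $e_0,\ldots,e_7$ are $4,0,1,6,4,3,1,3$, the terms $f_0,\ldots,f_7$ are $3,1,5,5,6,5,2,5$, and both sequences satisfy $x_{n+8}\equiv2x_n$. So the only terms divisible by 7 are the $g_j=e_{8j+1}$. They satisfy $g_{j+3}=90g_{j+2}-5g_{j+1}+g_j$, and modulo 17 they repeat the cycle
$$4,1,9,10,6,6,10,9,1,4,7,16,15,2,2,15,16,7.$$
Thus $119=7\cdot17$ divides no $e_n$ and no $f_n$. By the proof above, a binary word with 18 palindromes and critical exponent $\tfrac{305}{119}$ has no factor of that exponent. By Theorem~\ref{thm:exact}, such words exist.
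\end{example}

We turn to the constructions. The first one follows the method of~\cite{CRS,CR}, with the period 3 in place of the period 1.

\begin{proposition}\label{prop:TM}
Let $2\le\alpha<\tfrac73$ and $q=3\cdot2^n$, and suppose that $\alpha q$ is an integer. Then some variant of $\bt$ has critical exponent $\alpha$.
\end{proposition}

\begin{proof}
Let $\bt'$ be a suffix of $\bt$ that starts with $\w{0100101}$, and let $\bz=\w0\bt'$. A factor of $\bz$ with period $r$ and length greater than $2r$ is a prefix. Its length is at most $r+4$, since $\w{00100}$ occurs only once in $\bz$. So $r\le3$, and then $r=3$ by inspection.

By~\cite[Theorem 3]{CRS}, if $\tau(w)$ has a factor with period $r$ and length $\ell>2r$, then $w$ has a factor with period $r/2$ and length $\lceil\ell/2\rceil$. So every factor of $\tau^n(\bz)$ with exponent greater than 2 has least period $q$. It starts in the prefix $\tau^n(\w0)$, because $\tau^n(\bt')$ is a suffix of $\bt$. Hence it lies in the longest prefix of $\tau^n(\bz)$ with period $q$. This prefix is $\tau^n(\w{0010010})$, since $\tau^n(\w0)$ and $\tau^n(\w1)$ start with different letters. Deleting the first $7\cdot2^n-\alpha q$ letters of $\tau^n(\bz)$ gives the required word.
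\end{proof}

\begin{proposition}\label{prop:poly}
Let $\alpha$ be a rational number with denominator $m$.
\begin{enumerate}[label=(\alph*)]
\item If $\tfrac{28}{11}\le\alpha<\tfrac{13}5$ and $m$ divides some $e_n$ or some $f_n$, then some variant of $\mu(\bp)$ has 18 palindromes and critical exponent $\alpha$.
\item If $\tfrac52\le\alpha<\tfrac{28}{11}$, then some variant of $\nu(\bp)$ has 20 palindromes and critical exponent $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:long} below and Observation~\ref{obs}(c), it suffices that $m$ divides infinitely many elements of $Q_\mu$ in case (a), and of $Q_\nu$ in case (b). In case (a), this follows from the hypothesis. In case (b), the sequence $|\nu(\varphi^n(\w2))|$ starts with $2,3,4$. By~\eqref{eq:rec}, its term of index $-1$ is $4-2\cdot3+2=0$, which is divisible by every $m$.
\end{proof}

\subsection{The exact number of palindromes}\label{sec:exact}

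We add palindromes one by one by attaching a Thue--Morse tail on the left. Repetitions across the junction are blocked by factors that occur on one side only. A similar argument is used at the end of~\cite[Section 3]{DOO}.

\begin{lemma}\label{lem:glue}
Let $\by$ be an infinite binary $\beta^+$-free word with at most $p$ palindromes, where $\beta\ge2$ and $p$ is finite. Suppose that a word $c$ has the following properties.
\begin{itemize}
\item Deleting the last letter of $c$ gives a factor of $\bt$, and deleting its first letter gives a factor of $\by$.
\item The word $c$ has a prefix $a$ that does not occur in $\by$ and a suffix $b$ that does not occur in $\bt$, with $|a|+|b|\le|c|+2$.
\end{itemize}
Then, for every integer $p'\ge p$, some variant of $\by$ is $\beta^+$-free and has exactly $p'$ palindromes.
\end{lemma}

\begin{proof}
Let $n=|c|$. There is a bi-infinite word $\bz=(z_i)_{i\in\mathbb Z}$ such that $z_1\cdots z_n=c$, all factors of the left part $\cdots z_{n-2}z_{n-1}$ occur in $\bt$, and the right part $z_2z_3\cdots$ is a suffix of $\by$. Consider a factor $z_i\cdots z_j$ with period $q$ that lies in neither part, so that $i\le1$ and $j\ge n$. Since $a$ does not occur at position $1+q$, we have $j\le|a|+q-1$. Since $b$ does not occur at position $n-|b|+1-q$, we have $i\ge n-|b|+2-q$. Hence
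$$j-i+1\le2q+|a|+|b|-n-2\le2q,$$
and $\bz$ is $\beta^+$-free.

Now consider the words $z_iz_{i+1}\cdots$ for $i=2,1,0,\ldots$\, The first has at most $p$ palindromes. Each new letter adds at most one palindrome, as in~\cite{DJP}: of two palindromic prefixes, the shorter occurs again as a suffix of the longer. The number of palindromes tends to infinity, because the left part contains every factor of $\bt$ by uniform recurrence. So it takes the value $p'$.
\end{proof}

\begin{lemma}\label{lem:junctions}
Lemma~\ref{lem:glue} applies to $\by_{13}$, $\by_{15}$, $\by_{19}$, $\by_{21}$, and $\by_{25}$.
\end{lemma}

\begin{proof}
The relevant morphisms of~\cite{DOO} are
\begin{align*}
h_{13}(\w0)&=\w{0001011},\qquad h_{13}(\w1)=\w{1001011},\\
h_{15}(\w0)&=\w{001},\qquad h_{15}(\w1)=\w{101},\\
h_{19}(\w0)&=\w{0010110010110101100101001011001010010110101100101},\\
h_{19}(\w1)&=\w{1010110010100101100101101011001010010110101100101},\\
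h_{21}(\w0)&=\w{0011001101},\qquad h_{21}(\w1)=\w{1001011001},\\
h_{25}(\w0)&=\w{001101100101100110110010011001011001},\\
h_{25}(\w1)&=\w{101100100110100110110010011001011001},\\
h_{25}(\w2)&=\w{001101100110100110110010011001011001}.
\end{align*}
We use the following words.
\begin{center}
\begin{tabular}{|c|l|l|l|l|l|}
\hline
$p$ & $c$ & $a$ & $b$ & $x$ & $y$\\
\hline
13 & $\w{010010111}$ & $\w{0100}$ & $\w{111}$ & $\w{010}$ & $\w{11}$\\
15 & $\w{010110100100}$ & $\w{0101}$ & $\w{00100}$ & $\w{1010}$ & $\w{1100}$\\
19 & $\w{0011001010}$ & $\w{0011}$ & $\w{01010}$ & $\w{110}$ & $\w0$\\
21 & $\w{01001011001100}$ & $\w{010010}$ & $\w{011001100}$ & $\w{0100}$ & $\w{11}$\\
25 & $\w{010010110011011}$ & $\w{010010}$ & $\w{11011}$ & $\w{01001}$ & $\w0$\\
\hline
\end{tabular}
\end{center}
In each row, $c$ without its last letter occurs in $\tau^2(x)$, and $x$ occurs in $\bt$. Also, $c$ without its first letter occurs in $h_p(y)$, and $y$ occurs in the pre-image of $\by_p$, since $\bv$ contains $\w0$ and $\by_{25}$ contains $\w{1100}$. The word $a$ does not occur in the $h_p$-image of any two letters, so it does not occur in $\by_p$. The word $b$ is $\w{00100}$, $\w{11011}$, or has exponent greater than 2, so it does not occur in $\bt$. Finally, $|a|+|b|\le|c|+1$.
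\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:main}, no values outside the stated intervals occur. By the same theorem and Theorem~\ref{thm:DOO}(a), the words $\by_{11}$, $\by_{12}$, and $\by_{18}$ have exactly 11, 12, and 18 palindromes. Together with Lemma~\ref{lem:junctions}, this gives for every $p\ge11$ a variant $\bx$ of a uniformly recurrent word with exactly $p$ palindromes, $E^*(\bx)=1$, and
$$E(\bx)\le\begin{cases}\tfrac{13}5&\text{if }p=18,\\[2pt] \tfrac{28}{11}&\text{if }p=20,\\[2pt] \beta_p&\text{otherwise.}\end{cases}$$
For $p=18$ and $p=20$, we also have $\mu(\bp)$ and $\nu(\bp)$, with $E=\beta_p$ and $E^*=\gamma_0$. Applying Theorem~\ref{thm:raise} to these words with $N$ large gives (b) and all finite values in (a).

The word $(\w{001011})^\omega$ has 9 palindromes. As $j$ grows, the number of palindromes in $\w0^j(\w{001011})^\omega$ tends to infinity in steps of at most one. This gives the value $\infty$ in (a).
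\end{proof}

\begin{remark}
We do not claim that the words of Theorems~\ref{thm:main} and~\ref{thm:exact} are recurrent. In the windows $p=18$ and $p=20$ they cannot be when $\alpha>\beta_p$, by Theorem~\ref{thm:DOO}(d). Also, Theorem~\ref{thm:exact} treats the two exponents separately. We leave open whether every pair $(\alpha,\gamma)$ of Theorem~\ref{thm:main} with $\gamma<\alpha$ is realized with exactly $p$ palindromes.
\end{remark}

\section{Long repetitions compatible with $\mu(\bp)$ and $\nu(\bp)$}\label{sec:long}

It remains to prove the two statements used in the windows $p=18$ and $p=20$. The first restricts the possible periods to $Q_\psi$. The second shows that all large periods in $Q_\psi$ can be used.

\subsection{The possible periods}

Call a primitive word $u$ \emph{almost cubefree} if $u^\omega$ contains no cube $ttt$ with $0<|t|<|u|$. If $h$ is a non-erasing morphism and $h(v)$ is almost cubefree, then so is $v$. The next lemma is a periodic counterpart of the characterization of $\bp$ by the set $F$ in~\cite{CORS}. The forced extensions in its proof also appear in~\cite[Lemma 5]{DOO}.

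\begin{lemma}\label{lem:cycles}
If a ternary word $v$ is almost cubefree and $v^\omega$ avoids $F$, then $v$ is conjugate to $\varphi^n(\w1)$ or $\varphi^n(\w2)$ for some $n$.
\end{lemma}

\begin{proof}
We use induction on $|v|$. Cut $\bx={}^\omega v^\omega$ in front of every $\w0$ and every $\w2$. Since $\bx$ avoids $\w{11}$, $\w{22}$, and $\w{20}$, the pieces are $\w{01}$, $\w{21}$, and $\w0$. So $v$ is conjugate to $\varphi(v')$ for an almost cubefree word $v'$. As $v$ contains the letter $\w1$, we have $|v'|<|v|$. Let $\bx'={}^\omega(v')^\omega$.

The images of $\w{00}$, $\w{11}$, $\w{22}$, $\w{20}$ are $\w{0101}$, $\w{2121}$, $\w{00}$, $\w{001}$, and each contains a word of $F$. So $\bx'$ avoids these four words. In particular, every $\w2$ in $\bx'$ is followed by $\w1$. Next, each of
\begin{align*}
\varphi(\w{2121})&=\w{021021},&\varphi(\w{0101})&=\w{01210121},\\
\varphi(\w{02102})&=\w{01021010},&\varphi(\w{1210121})&=\w{210210121021}
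\end{align*}
contains a word of $F$. Thus $\bx'$ avoids the first eight words of $F$. If it also avoids the last two, we conclude by induction.

Otherwise, we use the extensions that these eight words force in $\bx'$. To the right, $\w2$ is followed by $\w{101}$, and $\w{010}$ is followed by $\w2$, with one exception: $\w{210}$ may also be followed by $\w2$ when it is preceded by $\w1$. To the left, $\w0$ and $\w{2102}$ are preceded by $\w1$, the words $\w{12}$ and $\w{21012}$ are preceded by $\w0$, and $\w{101}$ is preceded by $\w2$.
\begin{itemize}
\item If $\bx'$ contains $\w{01021010}$, then it contains $\w{21}\cdot\w{01021010}\cdot\w{2101}$. This factor is preceded by $\w0$ or $\w1$ and followed by $\w0$ or $\w2$. So $\bx$ contains
$$\w1\,\varphi(\w{21010210102101})\,\w0=(\w{102101210})^3.$$
The word $\w{102101210}$ is conjugate to $\varphi^4(\w1)=\w{012101021}$.
\item If $\bx'$ contains $\w{21021012102}$, then it contains
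$$\w{102101}\cdot\w{21021012102}\cdot\w{101}=(\w{1021012})^2\,\w{102101},$$
followed by $\w0$ or $\w2$. Since $\varphi(\w2)$ is a prefix of $\varphi(\w0)$, the word $\bx$ contains $\varphi(\w{1021012})^3$. The word $\varphi(\w{1021012})$ is conjugate to $\varphi^5(\w2)=\varphi(\w{0121021})$.
\end{itemize}
In both cases $\bx$ contains a cube $ttt$, where $t$ is primitive and of the required form. Since $v$ is almost cubefree, $|t|\ge|v|$. By the Fine--Wilf theorem, $|t|=|v|$, so $v$ is conjugate to $t$.
\end{proof}

\begin{proposition}\label{prop:cycles}
Let $\psi\in\{\mu,\nu\}$ and let $u$ be a primitive binary word with $|u|\ge27$. Suppose that $u^\omega$ avoids $F_\psi$ and that its factors of length at most $\tfrac32|u|$ are cubefree. Then $|u|\in Q_\psi$.
\end{proposition}

\begin{proof}
If $u^\omega$ contains a cube of period $r<|u|$, then $3r<|u|+r$, by the Fine--Wilf theorem and the primitivity of $u$. This cube would be shorter than $\tfrac32|u|$. So $u$ is almost cubefree.

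By Theorem~\ref{thm:DOO}(f), ${}^\omega u^\omega$ is the $\psi$-image of a word that avoids $F$. The cutting points are given by a local rule, so they are invariant under translation by $|u|$. Thus $u$ is conjugate to $\psi(v)$, where $v$ is almost cubefree and $v^\omega$ avoids $F$. Lemma~\ref{lem:cycles} gives the result.
\end{proof}

\subsection{Reaching a given exponent}

\begin{proposition}\label{prop:long}
Let $\psi\in\{\mu,\nu\}$ and $E(\psi(\bp))\le\alpha<3$. Suppose that $\alpha q$ is an integer for infinitely many $q\in Q_\psi$. For every $N$, some variant $\bx$ of $\psi(\bp)$ is $N$-equivalent to $\psi(\bp)$ and satisfies $E(\bx)=\alpha$.
\end{proposition}

\begin{proof}
Note that $\alpha\ge\tfrac52>\gamma_0$. Let $q$ tend to infinity along the given elements of $Q_\psi$. Let $\by$ be a suffix of $\psi(\bp)$ that starts with the factor given by Theorem~\ref{thm:DOO}(g), and let $u$ be its prefix of length $q$. The word $u$ is primitive, since $uu$ occurs in the cubefree word $\by$. We apply Lemma~\ref{lem:ext}. As $E^*(\psi(\bp))=\gamma_0$, we have
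$$k=(\gamma_0-1+o(1))\,q\qquad\text{and}\qquad|s|=(\alpha-\gamma_0+o(1))\,q.$$
In particular, $|s|<q<k$ and $k\ge N$ for large $q$. We show that neither case of Lemma~\ref{lem:ext} can occur for large $q$.

In case (ii), $q'>k$. Since $R_2$ is a factor of $\psi(\bp)$ longer than $q$,
$$\frac{|R|}{q'}\le\frac{|s|}{k}+E_q(\psi(\bp))=\frac{\alpha-\gamma_0}{\gamma_0-1}+\gamma_0+o(1).$$
This is less than $\alpha$ for large $q$, because $\gamma_0-1>1$.

Suppose that case (i) occurs for arbitrarily large $q$. Then $q'<\tfrac23q$. If $R$ covered at most $k$ letters of $\by$, then its translate by $q$ positions would lie both in $P$ and in $\by$, and $R$ would be a factor of $\by$. So $R$ covers the prefix of $\by$ of length $k$, which therefore has period $q'$. This gives $k\le(\gamma_0+o(1))q'$. Since $(\gamma_0-1)/\gamma_0>0.596$, we get for large $q$
\begin{equation}\label{eq:ratio}
0.59<\frac{q'}q<\frac23.
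\end{equation}

Let $u'$ be the prefix of $R$ of length $q'$, which is primitive. Since $|R|>\tfrac52q'$, every factor of $(u')^\omega$ of length at most $\tfrac32q'$ occurs in $R$. As $\tfrac32q'<k$, it also occurs in $\psi(\bp)$. So these factors are cubefree and avoid $F_\psi$. For large $q$, Proposition~\ref{prop:cycles} gives $q'\in Q_\psi$.

By the Perron--Frobenius theorem, $|\psi(\varphi^n(\w1))|\sim C\lambda^n$ for some $C>0$. Since $\varphi(\w1)=\w{21}$,
$$|\psi(\varphi^n(\w2))|=|\psi(\varphi^{n+1}(\w1))|-|\psi(\varphi^n(\w1))|\sim C(\lambda-1)\lambda^n.$$
Moreover $\lambda=(\lambda-1)^{-2}$. As $q$ and $q'$ both tend to infinity in $Q_\psi$, every limit point of the ratios $q'/q$ is an integer power of $\lambda-1$. But $\lambda-1>0.75$ and $(\lambda-1)^2<0.57$, which contradicts~\eqref{eq:ratio}.
\end{proof}

\end{document}
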